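\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}

\title{{\bf Foxes, DFS trees, and treewidth}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kriesell and Schmidt showed that, with three exceptions, a DFS tree of a
$3$-connected graph $G$ always has two $3$-contractible edges. We prove that
(a) with the same exceptions, it has at least $\frac12\tw(G)$ such edges, where
$\tw$ denotes treewidth,
(b) it has at least $\frac12h-1$ such edges if $G$ has a $4$-connected minor on
$h$ vertices, and
(c) for $k\ge3$, a spanning tree of a triangle free $k$-connected graph $G$ has
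at least $\max\{2k-1,\tw(G)\}$ many $k$-contractible edges.
The bounds in (a) and (b) are sharp. More generally, for all
$t\ge\delta\ge k\ge3$ we determine the minimum number of $k$-contractible edges
in a DFS tree, and in an arbitrary spanning tree, of a $k$-connected graph of
minimum degree at least $\delta$ and treewidth $t$.
\end{abstract}

\section{Introduction}

We consider finite simple graphs and follow the terminology of~\cite{Diestel}.
An edge $e$ of a $k$-connected graph $G$ is {\em $k$-contractible} if $G/e$ is
again $k$-connected. For $G\not\cong K_{k+1}$, this fails exactly when some
separating set of $k$ vertices contains both ends of $e$. The number of
$k$-contractible edges in a spanning tree $Q$ is denoted by $c(Q)$. A
{\em DFS tree} is a rooted spanning tree such that, of any two adjacent vertices
of $G$, one is an ancestor of the other. We write $\tw(G)$ for the treewidth of
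$G$ and recall that it is at least the minimum degree.

A $3$-connected graph having a spanning tree $Q$ with $c(Q)=0$ is called a
{\em fox}. {\sc Elmasry}, {\sc Mehlhorn}, and {\sc Schmidt}~\cite{EMS} proved
that every fox contains two disjoint pairs of adjacent vertices of degree $3$,
and that $Q$ cannot be a DFS tree unless the graph is $K_4$. {\sc Kriesell} and
{\sc Schmidt} strengthened the second result. Here $(K_3\times K_2)^+$ is the
prism $K_3\times K_2$ with one more edge.

\begin{known}\emph{\cite{KS}}\label{TA}
Let $Q$ be a spanning tree of a $k$-connected graph $G$, where $k\ge3$. Then
$c(Q)\ge2$ in each of the following cases.
\begin{itemize}
\item[(i)] $Q$ is a DFS tree, $k=3$, and $G$ is none of $K_4$, $K_3\times K_2$,
$(K_3\times K_2)^+$.
\item[(ii)] $Q$ is a DFS tree, $k>3$, and $G$ has minimum degree at least
$\frac32k-\frac32$.
\item[(iii)] $G$ is triangle free or has minimum degree at least $\frac32k-1$.
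\end{itemize}
\end{known}

The bound in (i) is attained by arbitrarily large graphs~\cite{KS}, so it cannot
be improved in terms of $|V(G)|$. We show that it is the first case of a sharp
linear bound in terms of treewidth.

\begin{theorem}\label{T1}
If $G$ is $3$-connected and none of $K_4$, $K_3\times K_2$,
$(K_3\times K_2)^+$, then every DFS tree of $G$ contains at least
$\lceil\frac12\tw(G)\rceil$ many $3$-contractible edges. The bound is attained
for every value $\tw(G)\ge3$.
\end{theorem}

Theorem~\ref{T1} belongs to an exact result for all connectivities and degrees.
For integers $\delta\ge k\ge3$, set $a:=\delta-k+1$ and
\[
w:=\begin{cases}
0 & \text{if } \delta\le\frac32k-2, \text{ that is, } 2a\le k-2,\\
1 & \text{if } \delta=\frac32k-\frac32, \text{ that is, } 2a=k-1,\\
2 & \text{if } \delta=\frac32k-1, \text{ that is, } 2a=k,\\
\min\{a,k-1\} & \text{if } \delta\ge\frac32k-\frac12, \text{ that is, } 2a>k.
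\end{cases}
\]
For an integer $t=q(k-1)+\rho$ with $0\le\rho<k-1$, let
\[ f_w(t):=qw+\min\{w,\rho\}. \]
Thus $f_1(t)=\lceil t/(k-1)\rceil$ and $f_{k-1}(t)=t$. The {\em exceptional}
graphs are the three graphs of Theorem~\ref{T1} if $k=\delta=3$, and the
lexicographic product $C_4[K_{k/2}]$ if $\delta=\frac32k-1$. There are none
otherwise.

\begin{theorem}\label{T2}
Let $\delta\ge k\ge3$, and let $G$ be a nonexceptional $k$-connected graph of
minimum degree at least $\delta$. Then $c(Q)\ge f_w(\tw(G))$ for every DFS tree
$Q$ of $G$ and, if $\delta\ne\frac32k-\frac32$, for every spanning tree $Q$.
For each $t\ge\delta$, equality holds for some DFS tree of some such graph of
treewidth $t$.
\end{theorem}

Even the trivial estimate $\tw(G)\ge\delta$ now improves on
Theorem~\ref{TA}(iii). Every spanning tree has four $k$-contractible edges if
$\delta=\frac32k-1$ and $G\not\cong C_4[K_{k/2}]$, and it has
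$\min\{2(\delta-k+1),\delta\}$ of them if $\delta$ is larger. (A Hamiltonian path
through the four cliques of $C_4[K_{k/2}]$, one after the other, has only three.)

Here are the extremal graphs; their pieces are modelled on examples
in~\cite{KS}. Start with $K_{t+1}$ and a Hamiltonian path of it, rooted at its
first vertex. If $w=k-1$ and $2a>k$, nothing more is needed. Otherwise, choose
$q$ consecutive subpaths with $k-1$ edges each, starting at the root, and, if
$\rho>w$, also the subpath on the last $k$ vertices. To the vertex set $T$ of
each chosen subpath, with last vertex $y$, attach new vertices as follows.
\begin{itemize}
\item If $2a>k$, join a clique $A$ of $a$ vertices to all of $T$. Extend the tree
by a path from $y$ through $A$.
\item If $2a\le k$, split $T$, in the order of the path, into sets $S',S,W$ of
sizes $a,a,k-2a$. Add cliques $A,B$ of $a$ vertices each, join $A$ to
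$B\cup S\cup W$, and join $B$ to $S'\cup W$. If $|W|\le1$, extend the tree by a
path from $y$ through $A$ and then through $B$. If $|W|\ge2$, replace the last
edge of the subpath by a detour through all of $A$, and add a path from $y$
through $B$.
\end{itemize}
Together with $T$, each piece is $K_{k+a}$ or the join of $K_{k-2a}$ and
$C_4[K_a]$. These graphs are $k$-connected, and their minimum degree and treewidth
equal $\delta$. Hence we obtain a nonexceptional $k$-connected graph of minimum
degree at least $\delta$ and treewidth $t$, together with a DFS tree $Q$. Each
$T$ is a separating set of $k$ vertices, and for $2a\le k$ so are the
neighborhoods of $A$ and of $B$. So each piece contributes at most $w$
contractible edges, and $c(Q)\le f_w(t)$.

For $\delta=\frac32k-\frac32$, we may instead use the last subpath whenever
$\rho>0$, and attach $A$ and $B$ to $y$ by two separate paths. This gives a
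spanning tree with $c(Q)=0$. So in the one case left out by Theorem~\ref{T2}, the
minimum for arbitrary spanning trees is $0$ for every $t$.

Highly connected minors force contractible edges as well, even if the treewidth
is small.

\begin{theorem}\label{T3}
If $\delta\ge4$, the inequality of Theorem~\ref{T2} remains true with $h-1$ in
place of $\tw(G)$, for any $h$ such that $G$ has a $(k+1)$-connected minor on $h$
vertices. For $k=3$, every DFS tree $Q$ of a $3$-connected graph with a
$4$-connected minor on $h$ vertices satisfies $c(Q)\ge\frac12h-1$.
\end{theorem}

The first bound is attained by the graphs above (with $t>k$). For the second, let
$j\ge3$, take disjoint cycles $x_1\dots x_j$ and $u_1v_1\dots u_jv_j$, and join
$x_i$ to $u_i$ and $v_i$. Contracting the edges $v_iu_{i+1}$ (indices modulo $j$)
yields the square of $C_{2j}$, which is $4$-connected. Our graph arises from it
by splitting vertices of degree $4$, so it is $3$-connected. In the Hamiltonian
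path $u_1x_1v_1u_2x_2v_2\dots u_jx_jv_j$, only the $j-1$ edges $v_iu_{i+1}$ can
be $3$-contractible.

Finally, we improve the triangle free case of Theorem~\ref{TA}(iii).

\begin{theorem}\label{T4}
For $k\ge3$, every spanning tree of a triangle free $k$-connected graph $G$
contains at least $\max\{2k-1,\tw(G)\}$ many $k$-contractible edges.
\end{theorem}

The term $2k-1$ is attained by $K_{k,k}$. We do not claim that the other term is
optimal.

As in~\cite{KS}, the local arguments use the fragments of {\sc Mader}~\cite{Mader}.
We combine them with the familiar device of orienting all small separations
towards a bramble~\cite{ST}, and with a counting argument. Parts (i) and (ii) of
Theorem~\ref{TA} serve as the base case $\tw(G)\le2k-2$ when $w=1$. For related
work, see {\sc Chan}~\cite{Chan} on spanning trees of $2$-connected graphs, and
{\sc Whittle} and {\sc Williams}~\cite{WW}, who link the scarcity of elements
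removable relative to a basis of a matroid to small path-width.

\section{Contractible edges in spanning trees}\label{S2}

Except in the proofs of Theorems~\ref{T1}--\ref{T4} and Corollary~\ref{C2}, $G$
denotes a noncomplete graph of connectivity $k\ge3$ and minimum degree at least
$\delta=k+a-1\ge k$. Moreover, $Q$ is a spanning tree of $G$, and $c:=c(Q)$. We
say {\em contractible} for $k$-contractible, and {\em cut} for a separating set
of $k$ vertices. By $N(X)$ we denote the set of vertices outside $X$ with a
neighbor in $X$. An edge {\em leaves} $X$ if exactly one of its ends is in $X$.

For a cut $T$, a {\em $T$-fragment} $F$ is the union of some, but not all,
components of $G-T$. Then $F\neq\emptyset$, $N(F)=T$, and
$\ov F:=V(G)\setminus(F\cup T)$ is a $T$-fragment, too. An {\em end} is an
inclusion minimal fragment. An {\em $\mathfrak S$-fragment} is a fragment whose
neighborhood contains both ends of an edge of $Q$.

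Every fragment has at least $a$ vertices, and we call it {\em small} if it has
exactly $a$. Each vertex of a small fragment $A$ is adjacent to all other
vertices of $A\cup N(A)$. Since a vertex of a cut has neighbors on both sides of
the cut, it follows that
\begin{equation}\label{Etwin}
\text{a cut that meets a small fragment contains it.}
\end{equation}

\begin{lemma}\emph{\cite{Mader}; see also \cite[Lemma 1]{KS}.}\label{L1}
If $B,F$ are fragments with $B\cap F\ne\emptyset$, then
$|B\cap N(F)|\ge|\ov F\cap N(B)|$. In case of equality, $B\cap F$ is a fragment
with neighborhood $(B\cap N(F))\cup(N(B)\cap N(F))\cup(F\cap N(B))$. Equality
holds whenever $\ov B\cap\ov F\ne\emptyset$.
\end{lemma}

The next two lemmas are variations of standard arguments; compare \cite{Mader}
and \cite[Theorem 7]{KS}.

\begin{lemma}\label{L2}
Let $B,F$ be fragments such that one of $B\cap F$, $\ov B\cap\ov F$ is empty and
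one of $B\cap\ov F$, $\ov B\cap F$ is empty. Then some
$D\in\{B,\ov B,F,\ov F\}$ is contained in the neighborhood of the other pair,
and each fragment of that pair contains at least $|D|$ vertices of $N(D)$. In
particular, $2|D|\le k-|N(B)\cap N(F)|$.
\end{lemma}

{\bf Proof.}
The two empty intersections involve a common fragment, and this fragment lies in
the neighborhood of the other pair. Among the fragments with this property take a
smallest one, say $B\subseteq N(F)$. If $F\subseteq N(B)$, then
$|F\cap N(B)|=|F|\ge|B|$. Otherwise $F\cap\ov B\ne\emptyset$, and Lemma~\ref{L1}
gives $|F\cap N(B)|\ge|B\cap N(F)|=|B|$. The same applies to $\ov F$.
\qed

\begin{lemma}\label{L3}
Let $T$ be a cut meeting an end $B$, let $s:=|T\cap N(B)|$, and suppose that
$2a+s\ge k$. Then $2a+s=k$, $B$ is small, $B\subseteq T$, and every $T$-fragment
contains exactly $a$ vertices of $N(B)$.
\end{lemma}

{\bf Proof.}
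Let $F$ be a $T$-fragment. Neither $B\cap F$ nor $B\cap\ov F$ is a fragment, so
by Lemma~\ref{L1} we may apply Lemma~\ref{L2}. We get
$2a\le2|D|\le k-s\le2a$. Hence three of the sets $B\cap T$, $\ov B\cap T$,
$F\cap N(B)$, $\ov F\cap N(B)$ have exactly $a$ vertices, and so does the fourth,
as $k=2a+s$. By Lemma~\ref{L1}, each of $B\cap F$ and $B\cap\ov F$ is a fragment
if it is nonempty. So both are empty.
\qed

A {\em unit} is a nonempty vertex set $U$ such that all edges of $Q$ leaving $U$
are contractible. For example, a vertex that lies in no cut forms a unit. Once
$Q$ is rooted, call a vertex a {\em top} if it is the root or if the edge to its
parent is contractible. There are exactly $c+1$ tops. Every unit contains one,
namely any of its vertices closest to the root. In particular, if $\ell$ disjoint
units do not cover $V(G)$, then $c\ge\ell$.

\begin{lemma}\label{L4}
(i) If $2a>k$, then every vertex of an end forms a unit, and $c\ge2a$.
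(ii) If $2a=k$, then every end is a unit, and $c\ge4$ unless $G\cong C_4[K_a]$.
\end{lemma}

{\bf Proof.}
If $2a>k$, then no end meets a cut, by Lemma~\ref{L3}. Taking ends on both sides
of a cut, we obtain (i).

Let $2a=k$. By Lemma~\ref{L3}, no cut contains an edge leaving an end, so ends
are units. Moreover, an end that meets a cut is small and contained in it. Since
ends induce connected subgraphs, it follows that distinct ends are disjoint. An
end that meets no cut consists of at least $a\ge2$ units.

Suppose that $c\le3$. Then two ends on opposite sides of a cut cannot both avoid
all cuts. So some small end $B$ lies in a cut $T$. Take a $T$-fragment $F$ and
ends $B'\subseteq F$ and $B''\subseteq\ov F$. As $B,B',B''$ avoid
$T\setminus B\neq\emptyset$, both $B'$ and $B''$ must meet cuts, too, and hence
are small. If there is a fourth end, then the four ends cover $V(G)$. The fourth
one then meets $T$ and so equals $T\setminus B$. In this case $G\cong C_4[K_a]$.

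Otherwise, each of the three ends lies in a cut, and this cut separates the other
two. Let $F'$ be a fragment with $B'\subseteq N(F')$, $B\subseteq F'$, and
$B''\subseteq\ov{F'}$. Neither $F\cap F'$ nor $F\cap\ov{F'}$ contains an end, so
Lemma~\ref{L2} applies to $F,F'$ and yields a small fragment $D$. As
$B''\subseteq\ov F\cap\ov{F'}$, we have $D\in\{F,F'\}$. Thus $F=B'$ or $F'=B$,
and in both cases $B$ is adjacent to $B'$. By symmetry $B'$ is adjacent to $B''$,
although $T$ separates them. This is a contradiction.
\qed

\begin{lemma}\label{L5}
If $G$ is triangle free, then every $\mathfrak S$-fragment contains $k$ vertices
each of which forms a unit.
\end{lemma}

{\bf Proof.}
As observed in~\cite{KS}, every $\mathfrak S$-fragment $F$ has at least $k$
vertices. Indeed, an isolated vertex of $G[F]$ would form a triangle with an edge
in $N(F)$. So $F$ contains two adjacent vertices, and their neighborhoods are
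disjoint subsets of $F\cup N(F)$.

Let $B$ be an inclusion minimal $\mathfrak S$-fragment. Suppose that an edge $e$
of $Q$ with an end in $B$ lies in a cut $T$, and let $F$ be a $T$-fragment. If
the hypothesis of Lemma~\ref{L2} failed, then Lemma~\ref{L1} would give a
fragment properly contained in $B$ with $e$ in its neighborhood. So
Lemma~\ref{L2} yields an $\mathfrak S$-fragment with at most $k/2$ vertices, a
contradiction.
\qed

We now treat treewidth and minors together. A {\em net} is a family of nonempty
connected vertex sets such that, for each cut $T$, all members avoiding $T$ lie
in one component of $G-T$. Its {\em order} is the least size of a vertex set
meeting all members. The branch sets of a $(k+1)$-connected minor on $h$ vertices
form a net of order $h$. A {\em bramble} is a family of connected vertex sets any
two of which intersect or are joined by an edge. Every bramble is a net, and by
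the theorem of {\sc Seymour} and {\sc Thomas}~\cite{ST}, $G$ has a bramble of
order $\tw(G)+1$.

{\em From now on, fix a net of order $\tau\ge2k$.} Call a fragment {\em light} if
it contains no member of the net. For each cut $T$ there is a light $T$-fragment.
If $F$ is light, then all members avoiding $N(F)$ lie in $\ov F$.

\begin{lemma}\label{L6}
Let $F,F'$ be light fragments that intersect or are adjacent. Then some member of
the net lies in $\ov F\cap\ov{F'}$. Moreover, $F\cup F'$ is a light fragment if
$F\cap F'\ne\emptyset$ or if
\[ \sigma:=|F\cap N(F')|+|F'\cap N(F)|+|N(F)\cap N(F')|\ge k. \]
\end{lemma}

{\bf Proof.}
If $\sigma=0$, then $F\cap F'$ has no neighbors and so is empty, and $F,F'$ are
not adjacent. Hence $\sigma>0$, and by symmetry we may assume that $N(F')$ meets
$F\cup N(F)$. Then $N(F)\cup(N(F')\cap\ov F)$ has fewer than $2k$ vertices, so
some member $Y$ avoids it. Now $Y\subseteq\ov F$, so $Y$ avoids $N(F')$, and thus
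$Y\subseteq\ov{F'}$.

The set $N(F\cup F')$ separates $F\cup F'$ from $Y$. If it has at most $k$
vertices, then $F\cup F'$ is therefore a light fragment. If
$F\cap F'\ne\emptyset$, this set lies in the cut $N(\ov F\cap\ov{F'})$ given by
Lemma~\ref{L1}. If $F\cap F'=\emptyset$, it has $2k-\sigma$ vertices.
\qed

Consequently, a light fragment that meets an inclusion maximal light fragment $M$
is contained in $M$. Distinct maximal light fragments $M,M'$ are disjoint and
satisfy
\begin{equation}\label{Eadj}
|M\cap N(M')|+|M'\cap N(M)|\le k-1.
\end{equation}
Furthermore,
\begin{equation}\label{Eabs}
\text{if $B\subseteq M$ in Lemma~\ref{L3}, then every light $T$-fragment lies in $M$,}
\end{equation}
since $B$ and such a fragment have $\sigma=2a+s=k$.

Let $M_1,\dots,M_m$, in any order, be the maximal light fragments that contain an
$\mathfrak S$-fragment. Let $X:=V(G)\setminus\bigcup_iM_i$, let $p$ be the number
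of contractible edges of $Q$ with both ends in $X$, and set
\[ Z:=X\cup\bigcup_{i<j}\bigl(N(M_i)\cap M_j\bigr). \]
Define a multigraph $\Gamma$ on $X\cup\{M_1,\dots,M_m\}$. It contains the $p$
edges just mentioned, an edge from $M_j$ to each vertex of $N(M_j)\cap X$, and,
for $i<j$, exactly $|N(M_j)\cap M_i|$ edges between $M_j$ and $M_i$. Let
$\mu:=|E(\Gamma)|-|V(\Gamma)|+1$.

\begin{lemma}\label{L7}
$\Gamma$ is connected, each component of $G-Z$ lies in some $M_i$, and
\[ \tau\le|Z|\le p+(k-1)m+1-\mu. \]
\end{lemma}

{\bf Proof.}
A noncontractible edge $uv$ of $Q$ with $u,v\in X$ lies in the neighborhood of a
light fragment, and hence in some $N(M_i)$. Replace it by the path $uM_iv$ of
$\Gamma$. Every other edge of $Q$ lies inside some $M_i$ or corresponds to an
edge of $\Gamma$. Thus paths of $Q$ translate into walks of $\Gamma$, and
$\Gamma$ is connected.

The set $Z$ contains $X$ and one end of each edge between different $M_i$. This
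gives the second claim. As the $M_i$ are light, $Z$ meets every member of the
net. Finally,
\begin{align*}
|Z|-|X|&\le\textstyle\sum_j|N(M_j)\cap(M_{j+1}\cup\dots\cup M_m)|,\\
|E(\Gamma)|-p&=\textstyle\sum_j|N(M_j)\cap(X\cup M_1\cup\dots\cup M_{j-1})|.
\end{align*}
The right hand sides add up to $km$. Substitute $|E(\Gamma)|=|X|+m-1+\mu$.
\qed

For $0\le w\le k-1$ and integers $m',p'\ge0$, we have
\begin{equation}\label{Ef}
t\le(k-1)m'+p'\quad\Longrightarrow\quad f_w(t)\le wm'+p'.
\end{equation}
This is clear if $m'>q$, and otherwise $p'\ge w(q-m')+\rho$.

\begin{theorem}\label{T5}
Let $1\le w\le k-1$. If each $M_i$ contains $w$ disjoint units, then
$c\ge f_w(\tau-1)$.
\end{theorem}

{\bf Proof.}
If $X\ne\emptyset$, root $Q$ in $X$. Besides the root, there are at least $p$
tops in $X$ and $w$ tops in each $M_i$. So $c\ge wm+p$, and the claim follows
from Lemma~\ref{L7} and~\eqref{Ef}.

If $X=\emptyset$, then $m\ge2$ and $c\ge wm-1\ge w(m-1)$. Reversing the order of
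the $M_i$ interchanges the two sums in the proof of Lemma~\ref{L7}. So we may
assume that $\tau\le|Z|\le km/2\le(k-1)(m-1)+1$. Again~\eqref{Ef} applies.
\qed

\begin{corollary}\label{C1}
If $2a\ge k$ and $w$ is as in the introduction, then $c\ge f_w(\tau-1)$.
\end{corollary}

{\bf Proof.}
Let $B$ be an end in $M_i$. If $B$ meets no cut, it consists of at least $a\ge w$
units. Otherwise, by Lemma~\ref{L3}, $2a=k$ and $B$ lies in a cut $T$.
By~\eqref{Eabs}, $M_i$ contains a $T$-fragment, and hence an end disjoint from
$B$. Both ends are units by Lemma~\ref{L4}, and $w=2$. Now apply
Theorem~\ref{T5}.
\qed

{\bf Proof of Theorem~\ref{T4}.}
As $G$ is triangle free, $|V(G)|\ge2k$. So we are done if all edges of the tree
$Q$ are contractible. Otherwise $G$ is noncomplete of connectivity $k$ and has an
$\mathfrak S$-fragment $F$. Lemma~\ref{L5}, applied to $F$ and $\ov F$, gives
$c(Q)\ge2k$. If $\tw(G)>2k$, take a bramble of order $\tw(G)+1$ as the net. Then
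Lemma~\ref{L5} and Theorem~\ref{T5} with $w=k-1$ give $c(Q)\ge\tw(G)$.
\qed

\section{Contractible edges in DFS trees}\label{S3}

We keep the notation of Section~\ref{S2}, including the net, and turn to the
critical case $k=2a+1$, $\delta=3a$. Here Lemma~\ref{L3} applies to every cut $T$
containing an edge that leaves an end $B$. It shows that $B$ is small, that
$T\cap N(B)$ consists of the outer end of this edge, and that the rest of $N(B)$
splits into two sets of $a$ vertices with no edge between them.

A maximal light fragment need no longer contain a unit. The obstruction is the
following configuration, versions of which occur in~\cite{EMS} and~\cite{KS}. An
{\em ear} $(A,B,x)$ consists of disjoint small fragments $A,B$ and a vertex
$x\notin A\cup B$ such that
\begin{itemize}
\item $A\cup B\cup\{x\}$ is a clique,
\item $Q$ has an edge from $x$ to $A$ and an edge from $x$ to $B$, and
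\item every edge that leaves $A$ or $B$ and is not incident with $x$ is
contractible.
\end{itemize}

\begin{lemma}\label{L8}
For any spanning tree $Q$, every maximal light fragment $M$ contains a unit or
the set $A\cup B$ of an ear $(A,B,x)$.
\end{lemma}

{\bf Proof.}
Suppose that $M$ contains no unit. Then each end in $M$ is left by a
noncontractible edge of $Q$, and is therefore small. Choose an end $A\subseteq M$,
an edge of $Q$ from $A$ to a vertex $x\notin A$, and a light fragment $F$ with
this edge in $N(F)$, such that $|F|$ is as small as possible. By~\eqref{Eabs},
$F\subseteq M$.

We claim that $F$ is small. Suppose not. Take an end in $F$, a noncontractible
edge $e$ of $Q$ leaving it, and a light fragment $F'$ with $e$ in $N(F')$. Then
$|F'|\ge|F|>a$, and $\ov F\cap\ov{F'}\ne\emptyset$ by Lemma~\ref{L6}. Both ends
of $e$ lie in $N(F')\cap(F\cup N(F))$. If $F,F'$ violated the hypothesis of
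Lemma~\ref{L2}, then Lemma~\ref{L1} would give a fragment properly contained in
$F$ with $e$ in its neighborhood, against the choice of $F$. So Lemma~\ref{L2}
yields a small fragment $D$. But $F,F'$ are not small, and neither of
$\ov F,\ov{F'}$ lies in the neighborhood of the other. This proves the claim.

Put $B:=F$. By~\eqref{Etwin}, $A\cup\{x\}\subseteq N(B)$, so $A\cup B\cup\{x\}$
is a clique. Suppose that an edge $bu$ with $b\in B$ and $u\notin B\cup\{x\}$
lies in a cut $T$. The clique $A\cup\{x\}$ has $a+1$ vertices, so it cannot lie
in $N(B)\setminus\{u\}$. Hence $u\in A$, and $A\subseteq T\cap N(B)=\{u\}$
by~\eqref{Etwin}. Thus $k=3$, both $b$ and $u$ have degree $3$, and $T=\{b,u,y\}$
for some $y\ne x$. Let $D$ be the component of $G-T$ containing $x$. Each of
$b,u$ has a neighbor in another component, so $x$ is their only neighbor in $D$.
Therefore $N(D\setminus\{x\})\subseteq\{x,y\}$, which forces $D=\{x\}$. Since
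$\tau\ge6$, some member of the net avoids $D\cup T$. So $D$ is light, and $x\in M$
by~\eqref{Eabs}. Now $\Delta:=\{b,u,x\}\subseteq M$ is a triangle of vertices of
degree $3$. A cut containing an edge that leaves $\Delta$ would separate the
other two vertices of $\Delta$. So $\Delta$ is a unit, a contradiction.

Thus all noncontractible edges leaving $B$ are incident with $x$, and at least
one of them is in $Q$. The same argument applies to $A$, and $(A,B,x)$ is an ear.
\qed

We also need the following fact. For $i\ne l$,
\begin{equation}\label{Esmall}
\begin{gathered}
\text{if a small fragment $C\subseteq M_i$ has a neighbor in $M_l$, then}\\
M_i\cap N(M_l)=C\quad\text{and}\quad|M_l\cap N(M_i)|=a.
\end{gathered}
\end{equation}
Indeed, $C\subseteq N(M_l)$ by~\eqref{Etwin}. Moreover, $|M_l\cap N(M_i)|\ge a$:
this is clear if $M_l\subseteq N(M_i)$, and otherwise it follows from
Lemma~\ref{L1} applied to $M_l$ and $\ov{M_i}$. Now use~\eqref{Eadj}.

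\begin{theorem}\label{T6}
Let $k=2a+1$ and let $Q$ be a DFS tree. Then $\tau\le(k-1)c+2$. If the net is a
bramble or if $k>3$, then $\tau\le(k-1)c+1$.
\end{theorem}

{\bf Proof.}
By Lemma~\ref{L8}, choose in each $M_i$ a set $H_i$ that is a unit or the set
$A_i\cup B_i$ of an ear $(A_i,B_i,x_i)$. Put $H_i^+:=H_i$ in the first case and
$H_i^+:=H_i\cup\{x_i\}$ in the second. By~\eqref{Esmall}, $A_i$ and $B_i$ cannot
both have a neighbor in the same $M_l$ with $l\neq i$. So $x_i\in M_i\cup X$.

Each $H_i$ contains a top $r_i$. We know this for units. In an ear, neighbors of
$x_i$ in $A_i$ and in $B_i$ are adjacent, so they are not both children of $x_i$.
We may thus assume that $x_i$ has its parent in $A_i$ and a child in $B_i$. A
vertex $r_i\in A_i$ closest to the root is then not a child of $x_i$, and so is a
top.

If $c\ge p+m$, we are done by Lemma~\ref{L7}. So we may assume that the $c+1$
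tops are precisely $r_1,\dots,r_m$ and the $p$ lower ends of the contractible
edges of $Q$ inside $X$. Then $p+m=c+1$, and for any order of the $M_i$,
Lemma~\ref{L7} gives
\begin{equation}\label{Egoal}
\tau\le|Z|\le(k-1)c+k-\mu.
\end{equation}
It remains to find cycles in $\Gamma$.

Since $r_i$ is the only top in $H_i$, every vertex of $H_i^+\setminus\{r_i\}$ has
its parent in $H_i^+$. Hence the path from a vertex of $H_i^+$ towards the root
stays in $H_i^+$ until it reaches $r_i$. We now order the $M_i$. The root is one
of the $r_i$; let it be $r_1$. If a vertex of $H_i$ has a child outside $H_i^+$,
then this child is a top whose parent is not in $X$. So it is one of
$r_1,\dots,r_m$, and it is a proper descendant of $r_i$; let it be $r_{i+1}$. The
process stops at an index $j$ such that all children of vertices of $H_j$ lie in
$H_j^+$. Order the remaining fragments arbitrarily.

Put $P:=H_1^+\cup\dots\cup H_{j-1}^+$. Then $P\cap M_j=\emptyset$, and all
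ancestors of vertices of $H_j^+$ lie in $P\cup H_j^+$. The subgraph $\Gamma'$ of
$\Gamma$ induced by $M_1,\dots,M_{j-1}$ and $P\cap X$ is connected (or empty, if
$j=1$). Note that $\mu\ge d-1$ whenever $M_j$ sends $d$ edges into a connected
subgraph of $\Gamma-M_j$, and that $\mu\ge d$ if this subgraph contains a cycle.

\smallskip
{\bf Case 1.} $H_j$ is a unit.

All descendants of vertices of $H_j$ lie in $H_j$. As $Q$ is a DFS tree,
$N(H_j)\subseteq P$. Since $|N(H_j)|\ge k$, there are $k$ edges from $M_j$ to
$\Gamma'$. So $\mu\ge k-1$, and~\eqref{Egoal} proves the theorem.

\smallskip
{\bf Case 2.} $H_j$ comes from the ear $(A,B,x):=(A_j,B_j,x_j)$.

The sets $S:=N(A)\setminus(B\cup\{x\})$ and $S':=N(B)\setminus(A\cup\{x\})$ have
$a$ vertices each. Let $v\in B$ be a child of $x$. All descendants of $v$ lie in
$H_j$, and $v$ is adjacent to all of $S'$. Hence $S'$ consists of ancestors of
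$v$. So $S'\subseteq P$ and $j\ge2$. The parent of $r_j\in A$ is in $M_{j-1}$,
and~\eqref{Esmall} gives
\[ M_j\cap N(M_{j-1})=A,\qquad M_{j-1}\cap N(M_j)=S,\qquad
S'\cap M_{j-1}=\emptyset. \]
Thus $S\cup S'$ accounts for $2a=k-1$ edges from $M_j$ to $\Gamma'$. So
$\mu\ge k-2$, and the first assertion follows from~\eqref{Egoal}.

Suppose that the net is a bramble. We have $A\subseteq Z$ and
$N(A)\subseteq M_{j-1}\cup M_j\cup X$. So every component of $G-(Z\setminus A)$
lies in some $M_i$ or in $M_{j-1}\cup M_j$. By Lemma~\ref{L6}, some member of the
bramble lies in $\ov{M_{j-1}}\cap\ov{M_j}$, and hence no member lies in
$M_{j-1}\cup M_j$. Therefore $Z\setminus A$ meets all members, and
$\tau\le|Z|-1\le(k-1)c+1$.

Finally, let $k>3$, that is, $a\ge2$. Suppose for a contradiction that $\mu=k-2$.
Then $\Gamma'$ has no parallel edges. We first show that no $H_i$ with $i<j$
comes from an ear. If $i\ge2$, then~\eqref{Esmall} applied to $A_i$ would give
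$a$ edges between $M_i$ and $M_{i-1}$. If $i=1$ and $j\ge3$, then~\eqref{Esmall}
applied to $A_1$ or $B_1$ would give $a$ edges between $M_2$ and $M_1$. The case
$j=2$ does not occur, as it would imply $|S'|\le|P\setminus M_1|\le1$.

Hence $P=H_1\cup\dots\cup H_{j-1}$, and $B$ has a neighbor in some $M_l$ with
$l<j$. By~\eqref{Esmall}, $M_j\cap N(M_l)=B$ and $M_l\cap N(M_j)=S'$. So $A\cup B$
contains all neighbors of $S\cup S'$ in $M_j$. Let $z$ be the vertex of
$N(M_j)\setminus(S\cup S')$. The set $M_j\setminus H_j^+$ has all its neighbors
in $\{x,z\}$, so it is empty. If $x$ were in $M_j$, its degree would be at most
$2a+1<3a$. Therefore $M_j=H_j$ and $N(M_j)\cap X=\{x\}$.

Let $D$ consist of $x$ and its descendants outside $H_j$. Then $D$ is disjoint
from $P$, and $N(D)\subseteq H_j\cup P$. Since $|H_j|<k$, some $y\in D$ has a
neighbor in $P$. The path from $x$ down to $y$ in $Q$ avoids $M_j$, because once
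it entered $H_j$ it would have to stay there. Translate it into a walk of
$\Gamma$, as in the proof of Lemma~\ref{L7}. This walk avoids $M_j$, as $N(M_j)$
contains only one vertex of $X$. So $x$ and $\Gamma'$ lie in the same component
of $\Gamma-M_j$, and $M_j$ sends $k$ edges into this component. Hence
$\mu\ge k-1$, a contradiction. Now~\eqref{Egoal} completes the proof.
\qed

{\bf Proof of Theorem~\ref{T2} and of the first part of Theorem~\ref{T3}.}
Sharpness was shown in the introduction. Let $t:=\tw(G)$ or $t:=h-1$,
respectively. We may assume that $w\ge1$, so that $G\not\cong K_{k+1}$. If all
edges of $Q$ are contractible, then $c(Q)=|V(G)|-1\ge t\ge f_w(t)$. So let $G$ be
noncomplete of connectivity $k$.

If $t\le2k-2$, then $f_w(t)\le2w$ by~\eqref{Ef}. Moreover $c(Q)\ge2w$, by
Lemma~\ref{L4} if $2a\ge k$, and by Theorem~\ref{TA}(i),(ii) if $2a=k-1$.

If $t\ge2k-1$, a bramble or the branch sets of the minor form a net of order
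$t+1\ge2k$. For $2a\ge k$, apply Corollary~\ref{C1}. For $2a=k-1$, apply the
second assertion of Theorem~\ref{T6}; note that in this case $\delta\ge4$ means
$k>3$.
\qed

\section{Contractible edges in DFS trees of 3-con\-nec\-ted graphs}

It remains to specialize to $k=\delta=3$, where $a=w=1$.

\medskip
{\bf Proof of Theorem~\ref{T1} and of the second part of Theorem~\ref{T3}.}
Since $f_1(t)=\lceil t/2\rceil$, Theorem~\ref{T1} is the case $k=\delta=3$ of
Theorem~\ref{T2}.

Let $G$ have a $4$-connected minor on $h$ vertices. If $h=5$, this minor is
$K_5$. None of the three exceptional graphs has a $K_5$ minor, so $c(Q)\ge2$ by
Theorem~\ref{TA}(i). If $h\ge6$, we may again assume that $G$ is noncomplete of
connectivity $3$, and Theorem~\ref{T6} gives $h\le2c(Q)+2$.
\qed

As Lemma~\ref{L8} holds for all spanning trees, we can also strengthen the
result of~\cite{EMS} on the structure of foxes.

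\begin{corollary}\label{C2}
Every fox $G$ contains at least $\lceil\frac12\tw(G)\rceil$ disjoint pairs of
adjacent vertices of degree $3$. The bound is attained for every value
$\tw(G)\ge3$.
\end{corollary}

{\bf Proof.}
For $\tw(G)\le4$, this is the result of~\cite{EMS} quoted in the introduction.
Otherwise, take a spanning tree $Q$ with $c(Q)=0$ and a bramble of order
$\tw(G)+1\ge6$. No proper subset of $V(G)$ is a unit. So by Lemma~\ref{L8}, each
$M_i$ contains two adjacent vertices of degree $3$. Lemma~\ref{L7} with $p=0$
gives $\tw(G)\le2m$. The foxes of treewidth $t$ constructed after
Theorem~\ref{T2} have exactly $2\lceil t/2\rceil$ vertices of degree $3$.
\qed

\begin{thebibliography}{9}

\bibitem{Chan} T.~L.~Chan, Contractible edges in subgraphs of 2-connected graphs,
{\em Australas. J. Combin.} 78 (2020), 191--208.

\bibitem{Diestel} R.~Diestel, {\em Graph Theory}, 4th edition, Springer, 2010.

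\bibitem{EMS} A.~Elmasry, K.~Mehlhorn, and J.~M.~Schmidt, Every DFS tree of a
3-connected graph contains a contractible edge, {\em J. Graph Theory} 72 (2013),
112--121.

\bibitem{KS} M.~Kriesell and J.~M.~Schmidt, More on foxes, {\em J. Graph Theory}
89 (2018), 101--114. Numbering as in arXiv:1610.09093.

\bibitem{Mader} W.~Mader, Generalizations of critical connectivity of graphs,
{\em Discrete Math.} 72 (1988), 267--283.

\bibitem{ST} P.~D.~Seymour and R.~Thomas, Graph searching and a min-max theorem
for tree-width, {\em J. Combin. Theory Ser. B} 58 (1993), 22--33.

\bibitem{WW} G.~Whittle and A.~Williams, On preserving matroid 3-connectivity
relative to a fixed basis, {\em European J. Combin.} 34 (2013), 957--967.

\end{thebibliography}

\end{document}
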